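# Tight Hardness of Bichromatic Closest Pair in Small Depth

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ red sets, $n$ blue sets and thresholds $j_1>j_2$, approximate Bichromatic Closest Pair asks whether some red-blue pair has Jaccard similarity at least $j_1$, or all such pairs have similarity below $j_2$. When $j_1=j_2^{1-\varepsilon}$, MinHash solves the problem in time $\tilde O(n^{2-\varepsilon})$. Pagh, Stausholm and Thorup (ESA 2019) proved near-quadratic hardness for small $\varepsilon$ under the Orthogonal Vectors Conjecture (OVC). They asked whether the known algorithms are close to optimal for every constant $\varepsilon$.

We answer this question unconditionally for concurrent-write parallel algorithms with $o(\log n/\log\log n)$ rounds and unlimited local computation. For every $\varepsilon$, the optimal exponent of the number of processors tends to $2-\varepsilon$ as $j_2\to0$. For $c$-approximate closest pair in Hamming and Euclidean space we obtain lower bounds with exponents $1+1/(2c-1)$ and $1+1/(2c^2-1)$, for every $c>1$. These are exactly the exponents of optimal data-dependent hashing.

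The same method proves OVC itself, in dimension $O(\log n)$, for unbounded fan-in circuits of depth $o(\log n/\log\log n)$. In this dimension it was previously known only up to depth three. Both questions remain open for unrestricted sequential algorithms.

## 1 Introduction

Suppose that a team training a language model wants to know whether any text in its test collection has a near copy in its training collection. A common approach represents each text by the set of its short word sequences, and calls two texts near copies when their sets overlap substantially. The collections are too large to compare all pairs. The sets are therefore hashed into buckets, usually on many machines at once, and compared only within buckets. The weaker the overlap to be detected, the more this costs.

The underlying problem is *Bichromatic Closest Pair*. Its input is a collection $\mathcal A$ of $n$ red sets and a collection $\mathcal B$ of $n$ blue sets, over a universe of size $O(\log n)$. Overlap is measured by the Jaccard similarity
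$$J(\mathbf a,\mathbf b)=\frac{|\mathbf a\cap\mathbf b|}{|\mathbf a\cup\mathbf b|}.$$
We study the decision version. An algorithm must accept if some pair in $\mathcal A\times\mathcal B$ has similarity at least $j_1$, and reject if all pairs have similarity below $j_2$. The $c$-approximate problem for a distance is defined in the same way, with thresholds $R$ and $cR$.

Write $j_1=j_2^{1-\varepsilon}$. Locality sensitive hashing (LSH) with MinHash takes time $\tilde O(n^{2-\varepsilon})$ [8, 13]. Evidence that this is hard to improve has come from the following conjecture.

**Conjecture 1 (OVC).** *For every $\delta>0$ there is a $C$ such that no $O(n^{2-\delta})$-time algorithm decides whether two lists of $n$ vectors in $\{0,1\}^{C\log n}$ contain an orthogonal pair.*

The $k$-OV conjecture is the analogous statement, with exponent $k-\delta$, about choosing one vector from each of $k$ lists so that the coordinatewise product is zero.

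Building on Rubinstein [23], Pagh, Stausholm and Thorup [20] showed that OVC forces time $\Omega(n^{2-\delta})$ once $\varepsilon$ is below an unspecified function of $\delta$. Their main open problem was to handle an arbitrary constant $\varepsilon\in(0,1)$. Since then, the usual reason for believing OVC has weakened, because the Strong Exponential Time Hypothesis has been announced to be false [5, 19].

We prove lower bounds that need no conjecture and cover all constant thresholds. They apply to parallel algorithms with concurrent reads and writes, unbounded memory cells and free local computation. Such an algorithm may use any hash functions and may adapt them to the data. We call an algorithm *shallow* if it has $o(\log n/\log\log n)$ rounds, and a circuit shallow if it has that depth. Randomization, with error at most $1/3$, is allowed throughout.

Define
$$\rho^*(j_1,j_2)=\begin{cases}\displaystyle \ln\frac{1+j_1-3j_2+j_1j_2}{2j_1(1-j_2)}\Big/\ln\frac{1-j_2}{2j_2}&\text{if } j_2<1/3,\\[3mm] \displaystyle\frac1{2c-1},\quad\text{where } c=\frac{(1-j_2)(1+j_1)}{(1+j_2)(1-j_1)},&\text{if } j_2\ge1/3.\end{cases}$$

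**Theorem 2.** *For all constants $0<j_2<j_1<1$ and $\eta>0$ there is a $C$ with the following property. Every shallow algorithm for Bichromatic Closest Pair with Jaccard thresholds $j_1,j_2$, on a universe of size $C\log n$, uses $\Omega(n^{1+\rho^*-\eta})$ processors. Every shallow circuit has that many wires.*

*For every $c>1$ the same holds for the $c$-approximate problem on $\{0,1\}^{C\log n}$, with $\rho^*=1/(2c-1)$ for Hamming distance and $\rho^*=1/(2c^2-1)$ for Euclidean distance.*

The number $\rho^*$ is always positive, and for $j_1=j_2^{1-\varepsilon}$ it satisfies
$$1+\rho^*\ \ge\ 2-\varepsilon-\frac{2}{\log(1/j_2)}.\tag{1}$$
Appendix A implements MinHash in $O(1)$ rounds with $O(n^{2-\varepsilon}\log n)$ processors. So in this model, for every $\varepsilon$, the optimal exponent tends to $2-\varepsilon$ as $j_2\to0$.

The Hamming and Euclidean exponents equal those of sequential data-dependent hashing [3, 4]. So does the Jaccard exponent when $j_2\ge1/3$, since grouping the sets by size turns that problem into the $c$-approximate Hamming problem.

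The method also applies to the conjecture itself.

**Theorem 3.** *For every $k\ge2$ and $\delta>0$ there is a $C$ such that shallow circuits for $k$-OV in dimension $C\log n$ have $\Omega(n^{k-\delta})$ wires. For $k=2$ they have $\Omega(n^{2-\delta})$ gates, and shallow algorithms use $\Omega(n^{2-\delta})$ processors. One may take $\delta=O_k(1/\log C)$.*

Finally, it gives a cell-probe bound in which the query procedure is unrestricted.

**Theorem 4.** *In each setting of Theorem 2, consider a data structure that stores the red points in $S$ cells at fixed addresses, and solves the problem for one blue query point with $Q$ adaptive probes. If the cells are filled by a shallow algorithm with $n^{O(1)}$ processors, then $\max\{S/n,Q\}=\Omega(n^{\rho^*-\eta})$.*

### 1.1 Techniques and Related Work

Tight exponents were previously known in models designed around hashing. Examples are Dubiner's bucketing codes [11] and the list-of-points model of Andoni, Laarhoven, Razenshteyn and Waingarten [3]. Ahle and Knudsen [1] gave such bounds for set similarity, including the first expression for $\rho^*$ in different parameters. Panigrahy, Talwar and Wieder [21] derived cell-probe bounds from expansion. These are strong for few probes and for dynamic structures of low contention. We use the same random instances and the same kind of hypercontractive estimate as this line of work.

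On the circuit side, Kane and Williams [14] proved OVC for formulas and branching programs, and recorded Paturi's question about constant-depth circuits. For every constant depth, Choudhury, Limaye, Sreenivasaiah and Srinivasan [9] proved that $k$-OV needs $n^{k-\delta}$ wires in dimension $n^\delta$. Chukhin [10] obtained $n^{k-\delta}$ gates in polylogarithmic dimension. In logarithmic dimension he proved a quadratic wire bound for depth three, and he reports an $n^{\Omega(k)}$ bound of Lin for large $k$.

Our proof plants a solution in a random input and finds the first value in the computation that depends on all planted points. This outline comes from Rossman's clique bound [22] and its development by Li, Razborov and Rossman [16]. Beame [6] proved earlier clique bounds for parallel machines, and our restriction lemma follows Beame and Håstad [7].

Arguments of this kind typically lose a polylogarithmic factor for each planted element. That is too much when a solution has $\Theta(\log n)$ elements. We instead treat each point as a single variable. The new observation is that the first meeting of two planted points is witnessed by a *rectangle*: one condition on each point separately. Random restrictions bound the probability of these rectangles for independent points. Hypercontractivity then transfers the bound to a close pair.

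**Other related work.** Some restriction on the model is necessary in Theorem 2. Valiant [24] and Alman, Chan and Williams [2] use fast matrix multiplication to beat the hashing exponent when $c$ is close to $1$. Theorem 2 shows that no shallow algorithm can match them.

## 2 Preliminaries

### 2.1 Notation

We identify a set with its characteristic vector and call it a *point*. An input consists of $k$ lists of $n$ points, so it has $kn$ *positions*. Except when treating $k$-OV we have $k=2$, and the lists are called red and blue. The symbol $\log$ denotes the binary logarithm. Hidden constants may depend on $k$ and on the fixed parameters of the problem.

### 2.2 Parallel algorithms and circuits

An *algorithm* is a priority CRCW PRAM with $P$ processors and $T$ rounds. It has countably many cells, each holding an arbitrary string. Initially each input point has its own cell, and all other cells are blank.

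In a round, each processor reads one cell and may then write to one cell. Its actions are arbitrary functions of its number and of what it has read. When several processors write to the same cell, the lowest-numbered one succeeds. Processor 1 produces the output.

The *state* of a processor is its number together with the list of contents it has read. We may assume that a processor always writes its whole state, because a reader can compute the intended value from it. The content of a cell then reveals who wrote it and in which round. A state *addresses* at most two cells: the cell to which it is written, and the cell read next.

A *quantity* is the state of a given processor, or the content of a given cell, after a given round $t\in\{0,\dots,T\}$. We regard it as a function of the input.

Circuits have unbounded fan-in AND and OR gates and free negations. By De Morgan's laws we take every gate to be an OR of *literals*, meaning inputs, gates and their negations.

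A circuit of depth $h$ with $W$ wires is simulated in $h+1$ rounds, using one processor per wire and one cell per gate. The processor of a wire writes to the cell of its gate exactly when the wire carries 1. The content of that cell determines both the value of the gate and its first wire carrying 1.

### 2.3 Useful instances

Let $\pi$ be a distribution on points. Let $\mu$ be a distribution on tuples $(x_1,\dots,x_k)$ in which any $k-1$ of the points are independent samples from $\pi$. For $1/2\le\theta\le1$, we call $\mu$ *$\theta$-spread* if
$$\Pr[x_\ell\in X,\ x_m\in Y\mid\text{the other }k-2\text{ points}]\le(\pi(X)\pi(Y))^\theta$$
for all $\ell\ne m$, all sets $X,Y$, and all values of the other points.

A *null input* has independent samples from $\pi$ in all positions. A *planted input* is obtained from it by choosing one uniform position in each list and placing a sample from $\mu$ in these positions. We say that $\mu$ *fits* a problem if, with probability $1-o(1)$, the null input must be rejected and the planted input must be accepted.

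For $0<p\le1/2$ and $0<\gamma<1$, put $\lambda=\ln((1-p)/p)$ and define $\theta(p,\gamma)\in(1/2,1)$ by
$$\gamma=\frac{\sinh((1-\theta)\lambda)}{\sinh(\theta\lambda)},\qquad\text{equivalently}\qquad 2\theta-1=\frac1\lambda\ln\frac{1-p+\gamma p}{p+\gamma(1-p)}.\tag{2}$$
At $p=1/2$ we take the continuous extension $\theta=1/(1+\gamma)$.

We use the sharp biased hypercontractive inequality (Oleszkiewicz [18]; see also [17, Theorem 10.18]). It states that every real function $f$ on the $p$-biased cube satisfies
$$\sum_U\gamma^{|U|}\hat f(U)^2\le\|f\|_{1/\theta(p,\gamma)}^2 ,\tag{3}$$
where the $\hat f(U)$ are the $p$-biased Fourier coefficients.

**Lemma 5.** *Suppose that the coordinate pairs of two random points $x,y$ are independent, all bits have mean $p$, and each coordinate pair has correlation at most $\gamma$ in absolute value. Then $\Pr[x\in X,y\in Y]\le(\Pr[x\in X]\Pr[y\in Y])^{\theta(p,\gamma)}$.*

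*Proof.* Let $f,g$ be the indicators of $X,Y$, and let $\gamma_e$ be the correlation in coordinate $e$. The probability equals $\sum_U\hat f(U)\hat g(U)\prod_{e\in U}\gamma_e$. Cauchy–Schwarz and (3) bound it by $\|f\|_{1/\theta}\|g\|_{1/\theta}$. ∎

**Lemma 6.** *The following distributions exist in dimension $O(\log n)$.*

1. *For each problem in Theorem 2, a fitting $\theta$-spread distribution with $\theta>1/2$ and $2\theta\ge1+\rho^*-\eta/2$.*
2. *For $k$-OV in dimension $C\log n$, with $C$ large, a fitting $\theta$-spread distribution with $1-\theta=O(1/\log C)$.*

*Proof.* In part 1 we use $d$ independent coordinates with mean $p$ and correlation $\gamma$, so Lemma 5 applies. We take $d$ to be a sufficiently large multiple of $\log n$. By Chernoff bounds, with probability $1-o(1)$ all intersections, unions and distances considered below are then within any desired constant relative error of their means.

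For Hamming distance take $p=1/2$ and $\gamma$ slightly above $1-1/c$. Independent points have expected distance $d/2$, and the planted pair has expected distance $(1-\gamma)d/2$. The ratio exceeds $c$, and $2\theta-1=(1-\gamma)/(1+\gamma)$ is arbitrarily close to $1/(2c-1)$. For Euclidean distance replace $c$ by $c^2$.

For Jaccard similarity with $j_2\le1/3$, choose $j_2'$ slightly below $j_2$ and $j_1'$ slightly above $j_1$. Put
$$p=\frac{2j_2'}{1+j_2'},\qquad b=\frac{2j_1'}{1+j_1'},\qquad\gamma=\frac{b-p}{1-p}.$$
The expected intersection divided by the expected union is $p/(2-p)=j_2'$ for independent sets, and $b/(2-b)=j_1'$ for the planted pair. Substitution in (2) gives $2\theta-1=\rho^*(j_1',j_2')$. This tends to $\rho^*(j_1,j_2)$. In particular, at $j_2=1/3$ both expressions for $\rho^*$ have the limit $(1-j_1)/(2j_1)$.

For $j_2>1/3$ we use the identity
$$\frac{1-J(\mathbf a,\mathbf b)}{1+J(\mathbf a,\mathbf b)}=\frac{|\mathbf a\triangle\mathbf b|}{|\mathbf a|+|\mathbf b|}.$$
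The thresholds for this ratio are $\kappa_i=(1-j_i)/(1+j_i)$, and $\kappa_2=c\kappa_1<1/2$. Take the Hamming instance and, as in [20], add $d'$ common elements to all sets. The ratio concentrates around $\kappa=d/(2d+4d')$ for independent sets, and around $(1-\gamma)\kappa$ for the planted pair. Choose the constant $d'/d$ so that $\kappa_2<\kappa<\kappa_1/(1-\gamma)$.

For part 2 we use a $(k-1)$-wise independent planting, as do Kühnemann, Polak and Rosen [15]. Let $p<1/2$. Independently in each coordinate, give the pattern $v\in\{0,1\}^k$ probability
$$p^{|v|}(1-p)^{k-|v|}-(-1)^{k-|v|}p^k.$$
These numbers are nonnegative. Summing over any one bit cancels the second term, so any $k-1$ bits are independent with mean $p$. The all-ones pattern has probability zero, so the planted tuple is orthogonal.

Conditioned on any $k-2$ bits, the other two have covariance at most $p^k/p^{k-2}=p^2$ in absolute value. Lemma 5 therefore applies with $\gamma=p/(1-p)$, and (2) gives $2\theta\ge2-(\ln2)/\lambda$.

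A null input of dimension $d$ has an orthogonal tuple with probability at most $n^k(1-p^k)^d$. This is at most $1/n$ when $d\ge(k+1)p^{-k}\ln n$. We may thus take $p=\Theta(C^{-1/k})$, which gives $\lambda=\Omega(\log C)$. ∎

To verify (1) for $j_2<1/3$, define $p,b,\gamma$ from $j_1,j_2$ themselves. Then $1-p+\gamma p\ge1/2$, $b\le2j_1$ and $0<\lambda\le\ln(1/j_2)$. Hence $\rho^*\ge(\ln(1/j_1)-\ln4)/\ln(1/j_2)$, as required. For $j_2\ge1/3$ the right side of (1) is below 1.

### 2.4 Hardness of detecting a planted tuple

Draw a null input $z$, a uniform position $i_\ell$ in each list, and $(x_1,\dots,x_k)\sim\mu$. *Replacement $\ell$* puts $x_\ell$ in position $i_\ell$. For $I\subseteq[k]$, let $z^I$ be the result of applying the replacements in $I$ to $z$.

We write $\Pr_\mu$ for this experiment. We write $\Pr_{\rm ind}$ for the same experiment with $x_1,\dots,x_k$ drawn independently from $\pi$.

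In a given outcome, a function $f$ of the input is *full* if the map $I\mapsto f(z^I)$ depends on all $k$ replacements. Replacement $\ell$ *alters* $f$ if $f(z^{\{\ell\}})\ne f(z)$.

**Lemma 7.** *If $\mu$ fits a problem and a randomized algorithm or circuit solves it, then its random choices can be fixed so that $\Pr_\mu[\text{the output is full}]=\Omega(1)$.*

*Proof.* Fix the random choices so that the output $f$ has expectation at least $1/3-o(1)$ larger on planted inputs than on null inputs. Every $z^I$ with $I\ne[k]$ is distributed as a null input. So this difference is the expectation of $\sum_I(-1)^{k-|I|}f(z^I)$. That sum is at most $2^{k-1}$, and it vanishes unless $f$ is full. ∎

A *rectangle* is an event $E'\cap E''$ such that, for some $\ell\ne m$, the event $E'$ does not depend on $x_\ell$ and the event $E''$ does not depend on $x_m$.

**Lemma 8.** *If $\mu$ is $\theta$-spread, every rectangle $E$ satisfies $\Pr_\mu[E]\le\Pr_{\rm ind}[E]^\theta$. This also holds conditioned on $z$.*

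*Proof.* Fix $z$, the positions, and the points other than $x_\ell,x_m$. These have the same distribution in both experiments. The event becomes a product set in $(x_\ell,x_m)$, so the inequality holds by definition. Now average, using the concavity of $t\mapsto t^\theta$. ∎

## 3 Overview of the arguments used

By Lemma 7 it suffices to show that the output is rarely full. We combine three steps.

- **Restricting.** On a null input, each quantity of a shallow algorithm is influenced by only $n^{o(1)}$ points. A given quantity is therefore full with probability at most $n^{-k+o(1)}$ under independent replacements.
- **Finding the first meeting.** If the output is full, there is an earliest full quantity. The values that produced it are not full, and this lets us cover the event by rectangles.
- **Restoring the correlation.** By Lemma 8, passing from independent replacements to planted ones raises the probability of a rectangle to at most its $\theta$-th power.

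Section 4 carries out the first step and Section 5 the other two.

## 4 The restriction argument – details

Fix a deterministic algorithm with $P$ processors and $T\ge1$ rounds, and put
$$r=\lceil\log(3PTn^k)\rceil,\qquad q=(160r)^{-T},\qquad\Delta=(160r)^{T+1}.$$

We use Håstad's switching lemma [12], in the form given in [17, Chapter 4]. Leave each variable of a CNF of width $w$ free with probability $q_0$, and otherwise set it uniformly, all independently. Then the restricted function has decision-tree depth at least $r$ with probability at most $(5q_0w)^r$.

### 4.1 Small certificates

Let $z,z'$ be independent null inputs. Let $F$ contain each position independently with probability $q$. For $H\subseteq F$, let $z[H]$ agree with $z'$ on $H$ and with $z$ elsewhere.

A *certificate* for a quantity $f$ at $H$ is a set $K\subseteq F$ such that $f(z[H'])=f(z[H])$ for all $H'\subseteq F$ with $H'\cap K=H\cap K$.

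**Lemma 9.** *With probability at least $1-n^{-k}$, every quantity has a certificate of size at most $r$ at every $H\subseteq F$.*

*Proof.* Generate $z,z'$ by first drawing two points for each position, and then using a uniform bit to decide which of them belongs to $z$. Condition on the points. Every quantity is now a function of $kn$ bits, and the inputs $z[H]$ form the subcube left by a random restriction with parameter $q$. We perform this restriction in $T$ stages, each with parameter $q_0=1/(160r)$.

We maintain the following invariant. After stage $t$, for every quantity $f$ up to round $t$ and every value $v$, the event $f=v$ has a decision tree of depth at most $r$. This holds for $t=0$.

Suppose it holds for $t-1$. Each value attained by an earlier quantity occupies at least a $2^{-r}$ fraction of the subcube, so that quantity takes at most $2^r$ values.

A new state consists of an old state and the content of the cell it reads. Thus each processor has at most $4^r$ possible new states, and each is recognized by a tree of depth at most $2r$. In particular, at most $P4^r$ cells can be written in round $t$. All other cells keep their trees.

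For a cell that can be written, the new content arises in one of two ways.

- It is a new state $\sigma$ that writes to this cell. This happens exactly when the corresponding processor is in state $\sigma$ and no lower-numbered processor is in a state that writes to the cell.
- It is an old content $v$. This happens exactly when the cell contained $v$ and no processor is in a state that writes to it.

Both events are conjunctions of trees of depth at most $2r$, and hence CNFs of width $2r$. Including the events for the new states, there are at most $3P8^r$ such CNFs.

By the switching lemma, stage $t$ fails for a given CNF with probability at most $16^{-r}$. The total failure probability over all stages is at most $3PT2^{-r}\le n^{-k}$. When no stage fails, the path followed at $H$ in the tree for the event $f=f(z[H])$ gives a certificate. ∎

### 4.2 Bounding the influence of points

Call an input $z$ *stable* if every quantity $f$ satisfies
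$$\sum_{\text{positions }i}\ \Pr_{x\sim\pi}[\text{putting }x\text{ in position }i\text{ changes }f(z)]\le\Delta.$$
Given a stable $z$, each replacement alters a given quantity with probability at most $\Delta/n$.

**Lemma 10.** *A null input is stable with probability at least $1-2n^{-k}$.*

*Proof.* Fix an unstable $z$ and a quantity $f$ that violates the bound. Count the positions $i\in F$ with $f(z[\{i\}])\ne f(z)$. Over the choice of $z'$ and $F$, this count is a sum of independent indicators with mean greater than $q\Delta=160r$. By Chebyshev's inequality it exceeds $r$ with probability at least $1/2$.

Every certificate for $f$ at $\emptyset$ contains all the counted positions. So, given an unstable $z$, the event of Lemma 9 fails with probability at least $1/2$. ∎

**Lemma 11.** *For any two quantities $f,g$, the function $(f,g)$ satisfies $\Pr_{\rm ind}[(f,g)\text{ is full}]=O((\Delta/n)^k)$.*

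*Proof.* Realize the independent experiment by setting $x_\ell=z'_{i_\ell}$, and let $E$ be the event in question. Suppose that the event of Lemma 9 holds, and fix a small certificate for $f$ and for $g$ at every $H$. We count the tuples $(i_1,\dots,i_k)$ inside $F$ for which $E$ holds.

Let $H$ be a proper subset of such a tuple. Some remaining position of the tuple must lie in one of the certificates at a subset of $H$. Otherwise $(f,g)$ would not depend on the remaining replacements.

The tuple can therefore be built one position at a time, with at most $2r\cdot2^{|H|}\le2^kr$ choices at each step. So there are at most $(2^kr)^k$ tuples. The set $F$ is independent of $z$, $z'$ and the positions, which gives
$$q^k\Pr\nolimits_{\rm ind}[E]=\Pr[E\text{ and }i_1,\dots,i_k\in F]\le n^{-k}+(2^kr/n)^k.$$
The lemma follows because $r/q\le\Delta$. ∎

### 4.3 Summing up

If $P=n^{O(1)}$ and $T=o(\log n/\log\log n)$, then $r=O(\log n)$ and
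$$T\Delta=n^{o(1)}.\tag{4}$$
None of these estimates depends on the dimension of the points or on $\pi$.

## 5 Main Result

We now prove the bound $\Omega(n^{1+\rho^*-\eta})$ of Theorem 2, followed by Theorems 3 and 4. Throughout, $\mu$ is $\theta$-spread.

### 5.1 Intuition

Fix the null input. A new red point disturbs only a few memory cells, and so does a new blue point. Until the two disturbances meet, each develops as if the other point were absent. Each cell therefore acts as a hash bucket, consisting of the points that would disturb it.

Stability says that these buckets have measure about $1/n$. A planted pair falls into such a bucket with probability at most about $n^{-2\theta}$, so about $n^{2\theta}$ buckets are needed. The proof must also handle cells that many processors access at once. For this we distinguish between accessing a cell and changing its content.

### 5.2 Supporting Lemmas

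Let $k=2$. A replacement *alters a cell* if it alters the content of that cell after some round $t\in\{0,\dots,T\}$. It *touches* a cell if it alters the cell, or if it alters a state that addresses the cell on $z$ or on the input with that one replacement.

**Lemma 12.** *If some quantity is full, then some cell is touched by one replacement and altered by the other.*

*Proof.* Take the earliest full quantity, where the states of a round precede its cell contents. No initial quantity is full. Every earlier quantity is either constant on the four inputs $z^I$ or depends on exactly one replacement. In the latter case that replacement alters it.

Suppose the full quantity is a state. It consists of the previous state and the content read. If the previous state were constant, the new state would be a function of one earlier quantity and could not be full. So the previous state depends on just one replacement, say red. It reads at most two cells over the four inputs, and red touches them. Since the new state depends on blue, blue alters one of these cells.

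Suppose instead that the full quantity is the content of a cell $u$ after round $t$. Some processor writes to $u$ in this round on at least one of the four inputs. Take the lowest-numbered such processor. If its state were constant, the new content would be constant. So its state depends on just one replacement, say red.

On one of $z$ and $z^{\{\rm red\}}$, this processor writes its state $\sigma$ to $u$ and succeeds. On the other input it has a different state, so $u$ cannot contain $\sigma$. Hence red alters $u$.

The new content is determined by the old content and by the states of the processors that write to $u$ on at least one of the four inputs. One of these quantities depends on blue, and therefore on blue only. In either case blue touches $u$. ∎

**Lemma 13.** *For $k=2$ and $P\ge n$, the output of an algorithm is full under $\mu$ with probability $O(P(T\Delta/n)^{2\theta})$.*

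*Proof.* By Lemma 10, unstable inputs contribute at most $2n^{-2}$. Condition on a stable $z$.

When a replacement first alters a cell other than its own input cell, it must alter a state that writes to this cell on one of the two inputs. Each altered state addresses at most four cells over the two inputs. There are $PT$ noninitial states. So the expected number of cells touched by a replacement is at most
$$1+4PT\Delta/n\le5PT\Delta/n=:L.$$

Let $\tau_u$ be the probability that red touches $u$, and $\alpha_u$ the probability that blue alters $u$. Then
$$\sum_u\tau_u\le L,\qquad\sum_u\alpha_u\le L,\qquad\alpha_u\le2T\Delta/n.$$
The event that red touches $u$ and blue alters $u$ is a rectangle. Under independent replacements its probability is $\tau_u\alpha_u$. By Lemma 8, the probability under $\mu$ that it occurs for some $u$ is at most
$$\sum_u(\tau_u\alpha_u)^\theta\le\Big(\frac{2T\Delta}n\Big)^{2\theta-1}\sum_u\tau_u^\theta\alpha_u^{1-\theta}\le\Big(\frac{2T\Delta}n\Big)^{2\theta-1}L.$$
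The first inequality uses $\theta\ge1/2$, and the second is Hölder's inequality. The same bound holds with the colours exchanged. Lemma 12 completes the proof. ∎

**Lemma 14.** *For any fixed $k$, the output of a shallow circuit with $W=n^{O(1)}$ wires is full under $\mu$ with probability at most $Wn^{-k\theta+o(1)}$.*

*Proof.* For every gate, add gates for the ORs of all prefixes of its input list. This keeps the depth and gives at most $W^2$ wires. So Lemma 11 and (4) apply to the prefixes as well.

Now regard each original gate as a chain of binary ORs through its prefixes. If the output is full, there is a first full node $f\vee g$ in this circuit. Here $f$ ignores some replacement $\ell$ and $g$ ignores some replacement $m$. Since $f\vee g$ is full, $\ell\ne m$.

Let $D$ be the set of replacements on which $f$ depends. Both of the following hold.

- On the inputs $z^I$ with $\ell\notin I$, the function $f$ depends on every replacement in $D$.
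- On the inputs $z^I$ with $m\notin I$, the function $g$ depends on every replacement outside $D$.

For a fixed node and fixed $\ell,m,D$, the first condition does not involve $x_\ell$ and the second does not involve $x_m$. Together they form a rectangle.

In any outcome, the two conditions imply that $(f,g)$ is full. By Lemmas 11 and 8, the rectangle has probability $O((\Delta/n)^{k\theta})$ under $\mu$. There are at most $k^22^kW$ such rectangles. ∎

**Lemma 15.** *For $k=2$, the output of a shallow circuit with $s=n^{O(1)}$ gates, counting inputs, is full under $\mu$ with probability at most $s^{2-\theta}n^{-2\theta+o(1)}$.*

The proof needs a more economical family of rectangles and is given in Appendix B.

### 5.3 Proofs of the theorems

*Proof of Theorem 2.* Take $\mu$ from part 1 of Lemma 6. We may assume $P\le n^2$, and we add idle processors if $P<n$. Lemmas 7 and 13 give $P(T\Delta/n)^{2\theta}=\Omega(1)$. By (4),
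$$P\ge n^{2\theta-o(1)}\ge n^{1+\rho^*-\eta}$$
for large $n$. Since $2\theta>1$, this also shows that no idle processors were added. The bound on wires follows from the simulation in Section 2.2. ∎

*Proof of Theorem 3.* Take $\mu$ from part 2 of Lemma 6 and apply Lemma 7. Lemma 14 gives $n^{k\theta-o(1)}$ wires. For $k=2$, Lemma 13 gives $n^{2\theta-o(1)}$ processors, and Lemma 15 gives
$$s\ge n^{2\theta/(2-\theta)-o(1)}\ge n^{2-4(1-\theta)-o(1)}.$$
For large $C$ the $O(n\log n)$ inputs are a negligible part of $s$. All claims follow from $1-\theta=O(1/\log C)$. ∎

*Proof of Theorem 4.* Take $\mu$ from part 1 of Lemma 6. Let $z$ be a null red list, let $z^{\{1\}}$ be the same list with $x_1$ planted, and let the query be $x_2$. Since $\mu$ fits the problem, we can fix all random choices so that the answers on $z$ and $z^{\{1\}}$ differ with probability $\Omega(1)$.

Lemma 10 applies to the algorithm that fills the cells, viewed as ignoring a blue list. Condition on a stable $z$. Let $\beta_u$ be the probability that the query probes cell $u$ when run on $z$, so that $\sum_u\beta_u\le Q$.

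The answers can differ only if planting $x_1$ alters the final content of a cell probed in that run. For each cell this event is a rectangle. By Lemma 8 and concavity, the answers differ with probability at most
$$\sum_u(\beta_u\Delta/n)^\theta\le S^{1-\theta}Q^\theta(\Delta/n)^\theta.$$
Hence $S^{1-\theta}Q^\theta\ge n^{\theta-o(1)}$, which gives $\max\{S/n,Q\}\ge n^{2\theta-1-o(1)}$. ∎

## 6 Final Comments

The similarity measure enters only through Lemma 6. Any pair problem with a fitting $\theta$-spread distribution, $\theta>1/2$, requires $n^{2\theta-o(1)}$ processors in a shallow algorithm.

Within the model we have proved a matching upper bound for Jaccard similarity as $j_2\to0$. We have not shown that the data-dependent algorithms of [3, 4] can be made shallow. It is also open whether Theorem 2, or Theorem 3 for $k\ge3$, holds with gates in place of wires.

The main remaining problem is the sequential one. The algorithms of [2, 24] add up contributions from polynomially many points, so the stability in Lemma 10 fails for them. We do not know whether such sums can beat hashing for large approximation factors.

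## A MinHash in a constant number of rounds

We show that $O(n^{2-\varepsilon}\log n)$ processors and $O(1)$ rounds suffice on worst-case inputs, for constant thresholds with $j_1=j_2^{1-\varepsilon}$. Beyond the usual analysis [13], the only task is to assign processors to buckets of different sizes.

Let $K=\lceil\log n/\log(1/j_2)\rceil$ and $L=\lceil j_1^{-K}\rceil=O(n^{1-\varepsilon})$. Use $L$ tables, each hashing by $K$ independent MinHash values. Two sets of similarity $J$ share a bucket in a given table with probability $J^K$.

Run the following steps in parallel for every power of two $\sigma\le10L$. Accept whenever a comparison finds similarity at least $j_2$.

1. Give each bucket $\sigma$ slots. In every table, each red set writes itself to a uniform slot of its bucket.
2. Give each blue set $\lceil8L/\sigma\rceil$ mailboxes. In every table, the blue set reads slot 1 of its bucket and compares itself with the occupant, if there is one. If that comparison fails, it writes the number of the table to a uniform one of its mailboxes.
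3. Assign $\sigma$ processors to each mailbox. They read the table number there, if any, and compare the blue set with all slots of its bucket in that table.

Each value of $\sigma$ uses $O(nL)$ processors. The algorithm never accepts an input that must be rejected.

Suppose $J(\mathbf a,\mathbf b)\ge j_1$. Call a red set *far* if its similarity to $\mathbf b$ is below $j_2$. The expected number of collisions between $\mathbf b$ and far sets, over all tables, is at most $Lnj_2^K\le L$. So with probability at least $1-1/4-1/e$, there are at most $4L$ such collisions and $\mathbf a,\mathbf b$ share a bucket in some table.

Fix such hash functions and such a table. Let $m$ be the number of far sets in the shared bucket, and consider the $\sigma$ with $m+1\le\sigma<2(m+1)$. If $m=0$, step 2 accepts.

Otherwise $\sigma\le4m$. With probability $(1-1/\sigma)^m\ge1/e$, no far set chooses the slot of $\mathbf a$. Given this, slot 1 is occupied with probability at least $1-e^{-1/4}$. In that case step 2 either accepts or sends this table to a mailbox of $\mathbf b$.

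The other tables send at most $4L/\sigma$ requests for $\mathbf b$ in expectation. So with probability at least $1/2$ none of them uses the same mailbox. Step 3 then reads the slot of $\mathbf a$, whose occupant is not far, and accepts. The success probability is a positive constant, and a constant number of independent copies raises it to $2/3$.

## B Proof details for Lemma 15

After removing repeated wires, the circuit has $W\le2s^2$ wires. Write $z^R,z^B,z^{RB}$ for the input with the red replacement, the blue replacement, and both.

We cover the event that some gate is full by $O(W)$ rectangles $E$ such that
$$\sum_E\Pr\nolimits_{\rm ind}[E]=O(s\Delta^2/n^2).\tag{5}$$
Lemma 8 and concavity then bound its probability under $\mu$ by $O(W^{1-\theta}(s\Delta^2/n^2)^\theta)$. Together with (4), this proves the lemma.

Let $g$ be the first full gate. None of its literals is full, and none equals 1 on all four inputs. Thus $g=\phi\vee\psi$ on these inputs, where $\phi$ is the OR of the literals that depend on red and $\psi$ is the OR of those that depend on blue. Both are nonconstant. We distinguish cases by their values on $z$.

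**Both are 0.** Then both replacements alter $g$. For each gate this event is a rectangle, and it implies that the gate is full. Lemma 11 gives (5) for these rectangles.

**Both are 1.** Up to exchanging colours, the first wire into $g$ that carries 1 on $z$ depends on red. On $z^R$, the first wire $e$ that carries 1 then depends on blue. So the following rectangle occurs:

- $e$ is the first wire into $g$ carrying 1 on $z^R$, but not on $z$;
- blue alters the value on $e$.

For a fixed $g$, the red conditions of different wires are disjoint, and each implies that red alters the content of the cell of $g$. Given a stable $z$, the rectangles of $g$ therefore have total probability at most $(\Delta/n)^2$ under independent replacements. Given an unstable $z$, the total is at most 1. Lemma 10 gives (5) for these rectangles.

**Exactly one is 1.** Up to exchanging colours, $\phi=1$ and $\psi=0$ on $z$. Call a pair $(g,f)$ *active* if $f$ is a literal feeding $g$ and
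$$g(z)=1,\qquad g(z^R)=0,\qquad f(z)=0,\qquad f(z^B)=1.$$
In this case an active pair exists. Fix orders on the gates and literals, and now let $(g,f)$ be the lexicographically first active pair in the whole circuit. It satisfies the following two conditions, which define a rectangle $E_{g,f}$:

- $g$ is the first gate fed by $f$ that red turns from 1 to 0;
- $f$ is the first literal feeding $g$ that blue turns from 0 to 1.

Consider any outcome in $E_{g,f}$. If $f(z^{RB})=1$, then $g$ takes the values $1,0,1$ on $z,z^R,z^{RB}$, so $g$ is full. If $f(z^{RB})=0$, then $f$ takes the values $0,1,0$ on $z,z^B,z^{RB}$, so $f$ is full.

An outcome lies in at most one $E_{g,f}$ for each $g$, and in at most one for each $f$. Each gate gives two literals. The number of these rectangles that contain an outcome is therefore at most three times its number of full gates. Taking expectations under independent replacements and applying Lemma 11 gives (5) in this last case. ∎
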